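# A Separation Principle for Relaxed Barrier Function Based Model Predictive Control of Constrained Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much is lost when a constrained linear system with bounded process and measurement noise is controlled by feeding a point estimate to a nominal model predictive controller. We show that the loss is only polylogarithmic. The controller is a relaxed logarithmic barrier scheme whose relaxing polynomial has logarithmic degree, and it uses no information about the noise. The estimator is a reweighted moving horizon estimator, and it uses no information about the constraints. Their interconnection satisfies symmetric polytopic constraints on nearly the maximal controlled invariant set, and it tolerates noise within a polylogarithmic factor of what any causal nonlinear output feedback can tolerate. Two examples show that conventional MPC can lose a polynomial factor, and that a state feedback without a disturbance model must lose a logarithmic one.

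## I. Introduction

Model predictive control (MPC) is commonly implemented by estimating the state, treating the estimate as exact, and optimizing a noise-free prediction. For quadratic costs and Gaussian noise, the separation principle shows that this architecture is optimal. For hard constraints and bounded noise it is not. An optimal controller then acts on the whole set of states consistent with the measurements [2–4], and nonlinear feedback can outperform linear feedback [5].

Two lines of work address this difficulty. Robust MPC includes a noise model in the prediction and guarantees constraint satisfaction for a chosen tube or policy parametrization [6–8]. The theory of inherent robustness keeps the nominal controller and proves that sufficiently small noise is tolerated, or gives conditions under which this fails [9, 10]. The recent paper [11] develops this theory for MPC combined with moving horizon estimation, and [12] bounds the suboptimality of certainty equivalence in smooth stochastic models. The relaxed barrier approach of Feller and Ebenbauer [1, 13] belongs to the second line. It makes the nominal problem feasible for every state, and stability conditions under model uncertainty are given in [14]. The robustness of the closed loop and less conservative bounds on constraint violations are listed as open problems in [1]. To our knowledge, no earlier result bounds the noise tolerated by nominal MPC in terms of the noise tolerated by the best possible controller.

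In this paper, we give such a bound. Let the constraints be $\|z\|_\infty\le1$, and let $\mathrm{OPT}$ be the smallest worst-case peak of $z$ that any causal output feedback can guarantee for the given initial state and noise amplitude. We show that a scheme of the type proposed in [1], driven by a suitable point estimate, satisfies
$$\sup_{t\ge0}\|z(t)\|_\infty\le\max\{1+2\eta,\ O(\eta^{-1}\log^{9/2}\mathcal N)\cdot\mathrm{OPT}\}.$$
Here $\eta\in(0,1]$ is a design parameter, and $\mathcal N$ is the product of the horizon, the numbers of constraint and noise inequalities, a ratio of cost weights, and $1/\eta$. The initial state contributes only with the factor $1+2\eta$. Neither the estimator nor the controller knows the noise amplitude, and neither can become infeasible. Thus, separation and certainty equivalence remain valid under hard constraints up to a polylogarithmic factor.

The proof rests on one property of a disturbance sequence, which we call its level. We show that nominal MPC tolerates all disturbances of small level (Section IV.A) and apply this to state feedback (Section IV.B). We then construct an estimator whose innovations have small level (Sections IV.C and IV.D). Section V contains the design procedure and the examples.

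Several ingredients are borrowed. The barrier functions come from [1, 15, 16]. The dyadic maximal estimate is that of Rademacher and Menshov [17], and the averaging over random signs is the Rademacher projection [18]. Rapidly growing potentials are standard in online load balancing [19]. The estimator weights are inspired by adaptive gradient methods [20], and the purified outputs are those of [21].

Throughout, $|\cdot|$ is the Euclidean norm and $\|z\|_\Theta^2=z^\top\Theta z$. For matrices, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the induced norms. Time intervals contain only integers.

## II. Problem Setup

We consider the system
$$x(t+1)=Ax(t)+Bu(t)+w(t),\qquad y(t)=Hx(t)+v(t),\qquad z(t)=Cx(t)+Du(t),\tag{1}$$
with $x\in\mathbb R^n$ and $z\in\mathbb R^q$. The state and input constraints are $\|z(t)\|_\infty\le1$. The initial state $x(0)=x_0$ is known, and $v(0)=0$. For $t\ge1$ we write $\omega(t)=(w(t-1),v(t))$. The noise has *amplitude at most* $\sigma$ if $\|F\omega(t)\|_\infty\le\sigma$ for all $t$, where $F$ is a given matrix with $q_\omega$ rows.

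**Assumption 1.** The pair $(A,B)$ is stabilizable, $(A,H)$ is observable, and $[C\ D]$ and $F$ have full column rank.

The constraint and noise sets are therefore arbitrary polytopes that are symmetric about the origin and contain it in their interior.

**Definition 1 (Benchmarks).**

- $\Gamma(x_0)$ is the infimum of $\sup_t\|z(t)\|_\infty$ over all input sequences, in the absence of noise.
- $\gamma$ is the infimum, over all initial states and all controllers $u(t)=\pi_t(y(0),\dots,y(t))$, of the worst-case value of $\sup_t\|z(t)\|_\infty$ for noise of amplitude at most one.
- For a set $W\ni0$, $\gamma_s(W)$ is the corresponding infimum for controllers $u(t)=\pi_t(x(0),\dots,x(t))$ and disturbances $w(t)\in W$.

The maps $\pi_t$ are unrestricted. The set $\{\Gamma\le1\}$ is the maximal controlled invariant set, and $\gamma<\infty$ by Assumption 1. By scaling, no controller can guarantee a peak below $\max\{\Gamma(x_0),\sigma\gamma\}$ from $x_0$ at amplitude $\sigma$.

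## III. Preliminary Results

### A. The MPC Scheme

Let $p\ge4$ be even. We use the recentered logarithmic barrier of $[-1,1]$, relaxed by the polynomial of degree $p$ from [15] (denoted $\beta_p$ in [1]), with relaxation parameter $\delta=1/(p-1)$. This is the even $C^2$ function given for $y\ge0$ by
$$\psi(y)=\begin{cases}-\ln(1-y^2),&y\le1-\delta,\\ (1-\tfrac1p)\big((y+\delta)^p-1\big)+\ln(p-1)-\ln(1+y),&y\ge1-\delta.\end{cases}$$
Let $Q\succeq0$, $R\succ0$ and $\varepsilon>0$, and let $\Pi$ be a left inverse of $[C\ D]$. After division by $\varepsilon$, the stage cost $\|x\|_Q^2+\|u\|_R^2+\varepsilon\sum_i\psi(z_i)$ becomes
$$\ell(z)=\|z\|_\Theta^2+\sum_{i=1}^q\psi(z_i),\qquad \Theta=\varepsilon^{-1}\Pi^\top\mathrm{diag}(Q,R)\Pi,\qquad\theta:=\|\Theta\|_2 .$$
The open-loop problem has no terminal cost and no terminal constraint:
$$V(x)=\min_{u_0,\dots,u_{N-1}}\ \sum_{k=0}^{N-1}\ell(z_k)\quad\text{s.t.}\quad z_k=Cx_k+Du_k,\ \ x_{k+1}=Ax_k+Bu_k,\ \ x_0=x.\tag{2}$$
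Its cost is strongly convex in the inputs. We denote the first optimal input by $\hat u(x)$.

**Lemma 1.** Let $\langle y\rangle=\max\{1,|y|+\delta\}$. The function $\psi''$ is nondecreasing in $|y|$, and for all $y,y'$:

(a) $\psi(y)\ge y^2$, and $\langle y\rangle^p\le1+2\psi(y)$, and $\psi(y)\le p\langle y\rangle^p$;

(b) $\psi''(y)\le2(p/\rho)^2(\rho^p+\psi(y))$ for every $\rho\ge1$;

(c) $y\psi'(y)\le5p^2\psi(y)$;

(d) the divergence $\mathcal D_\psi=\psi(y')-\psi(y)-\psi'(y)(y'-y)$ satisfies
$$\big(\sqrt{\psi(y')}-\sqrt{\psi(y)}\big)^2\le\mathcal D_\psi,\qquad(\psi'(y')-\psi'(y))^2\le2\max\{\psi''(y),\psi''(y')\}\,\mathcal D_\psi .$$

*Proof.* For $y\ge0$, the second derivative is $(1-y)^{-2}+(1+y)^{-2}$ on the first branch and $(p-1)^2\langle y\rangle^{p-2}+(1+y)^{-2}$ on the second. Both are increasing, so $2\le\psi''(y)\le p^2\langle y\rangle^{p-2}$. This gives $\psi(y)\ge y^2$.

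On the second branch, $\ln(1+y)\le\ln(2\langle y\rangle)\le\ln(p-1)+(\langle y\rangle^p-1)/p$. Hence $\psi\ge(1-2/p)(\langle y\rangle^p-1)$, which gives the second claim in (a). The third follows from $\psi\le\langle y\rangle^p-1+\ln p$. Claim (b) follows from $\langle y\rangle^{p-2}\le(\rho^p+\langle y\rangle^p)/\rho^2$ and (a).

For (c), we have $y\psi'\le y^2\psi''\le p^2y^2\langle y\rangle^{p-2}$. If $\langle y\rangle=1$, this is at most $p^2\psi$. Otherwise $\psi\ge y^2\ge4/9$, and it is at most $p^2(1+2\psi)\le5p^2\psi$.

For (d), note that $\psi'(y)^2=2\int_0^y\psi'\psi''\le2\psi''(y)\psi(y)$. Thus $\sqrt\psi$ is convex. Consequently $\psi'(y)(y'-y)\le2\sqrt{\psi(y)}\,(\sqrt{\psi(y')}-\sqrt{\psi(y)})$, which is the first inequality. For the second, multiply the integrand in $\mathcal D_\psi=\int_y^{y'}(\psi'(t)-\psi'(y))\,dt$ by $\psi''(t)/\max\{\psi''(y),\psi''(y')\}\le1$ and integrate. ∎

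### B. Choice of the Parameters

Fix any $K$ for which $A+BK$ is Schur stable. It enters only the analysis and the following constants:
$$M_l=(C+DK)(A+BK)^l[A\ B]\Pi,\qquad m_l=(1+\theta)\max\{\|M_l\|_1,\|M_l\|_\infty\},\qquad\kappa=1+2\sum_{l\ge0}m_l .$$

**Assumption 2.** For a given $\eta\in(0,1]$, the horizon $N=2^J$ and the degree $p$ satisfy
$$N\ge1+2\kappa\ln(20p\kappa N),\qquad(1+\eta)^p\ge40qN(p+\theta).$$

These conditions imply $J\ge4$ and $\eta\ge3/p$. They can be met with $N=O(\kappa\log(p\kappa))$ and $p=O(\eta^{-1}\log(qN(1+\theta)/\eta))$. Assumptions 1 and 2 are in force from now on.

The next lemma shows that the end of an optimal prediction is negligible. Put $\phi(z)=\nabla\ell(z)^\top z$. By convexity and Lemma 1, $|z|^2\le\phi(z)\le5p^2\ell(z)$.

**Lemma 2.** For all $z,z'$ we have $\nabla\ell(z)^\top M_lz'\le m_l(\phi(z)+\phi(z'))$. The last optimal output in (2) satisfies $\phi(z_{N-1})\le V(x)/(80\kappa N^2)$.

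*Proof.* Since $|\psi'|$ increases with the modulus of its argument, $|\psi'(y)y'|\le\psi'(y)y+\psi'(y')y'$. The barrier part of $\nabla\ell(z)^\top M_lz'$ is therefore at most $\|M_l\|_\infty\phi(z)+\|M_l\|_1\phi(z')$. The quadratic part is at most $\theta\|M_l\|_2(|z|^2+|z'|^2)$. Since $\|M_l\|_2\le\max\{\|M_l\|_1,\|M_l\|_\infty\}$, the first claim follows.

Let $S_k=\sum_{j=k}^{N-1}\phi(z_j)$ and $\bar S_k=\sum_{j=k}^{N-1}S_j$. Replacing the optimal inputs after time $k$ by the feedback $K$ changes $z_j$ into $M_{j-k-1}z_k$ for $j>k$. The optimality condition for this variation gives
$$S_{k+1}=\sum_{j>k}\nabla\ell(z_j)^\top M_{j-k-1}z_k\le\sum_{j>k}m_{j-k-1}(\phi(z_j)+\phi(z_k)).$$
Summing over $k\ge k_0$ yields $\bar S_{k_0}\le\kappa S_{k_0}$. Hence $\bar S_{k+1}=\bar S_k-S_k\le(1-1/\kappa)\bar S_k$, and
$$\phi(z_{N-1})=\bar S_{N-1}\le5p^2\kappa\exp(-(N-1)/\kappa)V(x).$$
Assumption 2 completes the proof. ∎

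## IV. Main Results

### A. Nominal MPC under Disturbances of Bounded Level

We divide time into *epochs* that start at the multiples $t_0$ of $N$. Within an epoch we use the local time $t-t_0$. For $0\le j\le J$, let $\mathcal P_j$ be the partition of $(0,N]$ into *blocks* $(s,s']$ of length $2^j$.

Output sequences are considered on the local times $0,\dots,2N-1$, with the Euclidean inner product. Let $\mathcal L_s$ be the space of outputs generated from the zero state, without disturbances, by inputs that vanish before time $s$. For a block $I=(s,s']$, let $d_I$ be the output generated from the zero state by $w(s),\dots,w(s'-1)$ alone, with zero input.

**Definition 2 (Level).** A *response* to the block $I=(s,s']$ is an element of $d_I+\mathcal L_{s+1}$. The disturbance has *level* $\mu$ in an epoch if, for every $j<J$, there are responses $\zeta_I$ to the blocks $I\in\mathcal P_j$ with
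$$\sum_{I\in\mathcal P_j}\zeta_{I,i}(k)^2\le\mu^2\quad\text{for all rows }i\text{ and times }k.$$

The responses appear only in the analysis. Given $\mu$, we define
$$\rho=\max\{1,12pJ^2\mu\},\qquad\alpha=2pJ^2\mu/\rho\le\tfrac16,\qquad b=\sqrt{2qN(1+\theta)\rho^p},\qquad c(\mu)=\tfrac32\alpha b .$$
The function $c$ is continuous and increasing, and $c(0)=0$.

**Lemma 3.** Let $u(t)=\hat u(x(t))$, and let the disturbance have level $\mu$ in an epoch. Then, in local time and for $0\le s\le N$,
$$\sqrt{V(x(N))}\le\tfrac12\sqrt{V(x(0))}+c(\mu),\qquad\sqrt{V(x(s))}\le\tfrac32\sqrt{V(x(0))}+c(\mu).$$

*Proof.* We compare the plans made at different times. The proof has five parts.

*i) Plans and their divergences.* For $0\le s\le N$, let $\bar z^s$ be the output sequence that follows the closed loop before time $s$, then the optimal prediction from $x(s)$, and then the feedback $K$ without disturbances. Let $z^s$ be $\bar z^s$ with all entries at times $k\ge s+N$ set to zero. Put
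$$\Phi_s=\sum_k\ell(z^s(k)),\qquad g^s(k)=\nabla\ell(z^s(k)).$$
Then $g^s$ vanishes from time $s+N$ on, and optimality gives $g^s\perp\mathcal L_s$.

For a block $I=(s,s']$, the inputs underlying $\bar z^s$ and $\bar z^{s'}$ agree up to and including time $s$. Hence $\bar z^{s'}-\bar z^s\in d_I+\mathcal L_{s+1}$. It follows that
$$\mathcal D_I:=\Phi_{s'}-\Phi_s-\langle g^s,z^{s'}-z^s\rangle=\Phi_{s'}-\Phi_s-\langle g^s,d_I\rangle.\tag{3}$$
We write $g_I=g^{s'}-g^s$ and $E_j=(\sum_{I\in\mathcal P_j}\mathcal D_I)^{1/2}$.

*ii) A maximal estimate.* Let $h^s$ be the vector with entries $\sqrt{\psi(z^s_i(k))}$ and $\|z^s(k)\|_\Theta$, for all $i$ and $k$. Then $|h^s|^2=\Phi_s$. Lemma 1(d) and the triangle inequality for $\|\cdot\|_\Theta$ give $|h^{s'}-h^s|^2\le\mathcal D_I$.

Let $\Delta$ be the vector whose entries are the maxima over $s$ of the moduli of the entries of $h^s-h^0$. Every interval $(0,s]$ is a disjoint union of at most one block from each $\mathcal P_j$. Bound each entry of the increment over such a block by the root of the sum of its squares over all of $\mathcal P_j$. This gives
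$$|\Delta|\le\sum_{j=0}^JE_j.\tag{4}$$
Put $\nu=|h^0|+|\Delta|$. The entrywise maximum of the $h^s$ has norm at most $\nu$.

*iii) Pairing gradient increments with responses.* Let $\zeta^I$, $I\in\mathcal P_j$, be any sequences with $\sum_I\zeta^I_i(k)^2\le\mu^2$ for all $i,k$. We claim that
$$\sum_{I\in\mathcal P_j}\langle g_I,\zeta^I\rangle\le\tau E_j,\qquad\tau:=\frac{2p\mu}{\rho}(\nu+b).\tag{5}$$
Let $\Lambda_{ik}=\max_s\psi''(z^s_i(k))$. Let $\mathcal D_{ik}$ and $\mathcal D_\Theta$ be the contributions to $E_j^2$ of the barrier term $(i,k)$ and of all quadratic terms, respectively.

By Lemma 1(d) and the Cauchy–Schwarz inequality, the barrier term $(i,k)$ contributes at most $\mu\sqrt{2\Lambda_{ik}\mathcal D_{ik}}$ to the left side of (5). The quadratic terms contribute at most $2\sqrt{\mathcal D_\Theta}\sqrt{2qN\theta\mu^2}$. The left side is therefore at most
$$\mu E_j\Big(2\sum_{i,k}\Lambda_{ik}+8qN\theta\Big)^{1/2}.$$
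By Lemma 1(b), $2\sum_{i,k}\Lambda_{ik}\le4(p/\rho)^2(2qN\rho^p+\nu^2)$. Since $p^2\rho^{p-2}\ge1$, the expression in parentheses is at most $4(p/\rho)^2(b^2+\nu^2)$. This proves (5).

*iv) Recursion over the scales.* Let $I=(s,s+1]$, and let $\zeta_I$ be its response. Both $g^s$ and $g^{s+1}$ are orthogonal to $\mathcal L_{s+1}$. By convexity,
$$\mathcal D_I\le\langle g_I,z^{s+1}-z^s\rangle=\langle g_I,\zeta_I\rangle+g^{s+1}(s+N)^\top\bar z^s(s+N).$$
The last term accounts for the stage that enters the horizon. Since $\bar z^s(s+N)=M_0z^s(s+N-1)$, Lemma 2 bounds it by $\nu^2/(80N^2)$. Summing over $s$ and using (5), we obtain $E_0^2\le\tau E_0+\nu^2/(80N)$. Thus $E_0\le\tau+\nu/\sqrt{80N}$.

Next, let $I=(s,s']$ and $I'=(s',s'']$ be the two halves of a block in $\mathcal P_{j+1}$. By (3) and $g_I\perp\mathcal L_{s'}$,
$$\mathcal D_{I\cup I'}-\mathcal D_I-\mathcal D_{I'}=\langle g_I,d_{I'}\rangle=\langle g_I,\zeta_{I'}\rangle .$$
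Apply (5) with $\zeta^I=\zeta_{I'}$ for left halves $I$, and with $\zeta^I=0$ for right halves. This gives $E_{j+1}^2\le E_j^2+\tau E_j$, so $E_{j+1}\le E_j+\tau/2$.

*v) Closing the estimate.* For $J\ge4$ we have $(J+1)^2\le2N$ and $(J+1)(1+J/4)\le J^2$. Hence (4) yields
$$|\Delta|\le\nu/6+J^2\tau=\nu/6+\alpha(\nu+b)\le\nu/3+\alpha b.$$
Inserting $\nu=|h^0|+|\Delta|$ gives $|\Delta|\le\frac12|h^0|+c(\mu)$, where $|h^0|^2=V(x(0))$.

At times $k\ge N$, the vector $h^0$ vanishes, while $h^N$ has squared norm $V(x(N))$ there. Thus $\sqrt{V(x(N))}\le|\Delta|$, which is the first claim. The second follows from $V(x(s))\le\Phi_s\le\nu^2$. ∎

**Proposition 1.** Let $u(t)=\hat u(x(t))$, and let the disturbance have level $\mu$ in every epoch. Then, for all $t\ge0$,
$$|z(t)|\le\sqrt{V(x(t))}\le3\cdot2^{-t/N}\sqrt{V(x_0)}+4c(\mu),\tag{6}$$
$$\|z(t)\|_\infty\le(1+\eta)\max\{1,\ \Gamma(x_0),\ 12pJ^2\mu\}.\tag{7}$$
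If the epochs have levels that tend to zero, then $z(t)\to0$.

*Proof.* Iterating Lemma 3 gives the convergence statement and
$$\sqrt{V(x(t))}\le\tfrac32\,2^{-\lfloor t/N\rfloor}\sqrt{V(x_0)}+4c(\mu),$$
which implies (6).

Let $G=\max\{\Gamma(x_0),\rho\}$ and $n_*=qN(p+\theta)$. Lemma 1(a) and $(1+\delta)^p\le4$ give $V(x_0)\le4n_*G^p$. Moreover, $4c(\mu)\le b\le\sqrt{2n_*G^p}$. Hence $V(x(t))\le(3+\sqrt2)^2n_*G^p$. Using Lemma 1(a) again,
$$\|z(t)\|_\infty^p\le1+2V(x(t))\le40n_*G^p\le(1+\eta)^pG^p.\qquad∎$$

### B. State Feedback

We now show that any robust controller, however nonlinear, certifies a small level.

**Theorem 1.** For every $x_0$, every set $W\ni0$ and every disturbance with $w(t)\in W$, the nominal feedback $u(t)=\hat u(x(t))$ achieves
$$\sup_{t\ge0}\|z(t)\|_\infty\le(1+\eta)\max\{1,\ \Gamma(x_0),\ 24pJ^2\gamma_s(W)\}.$$
The estimate (6) holds with $\mu=2\gamma_s(W)$. In particular, the closed loop is input-to-state stable.

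*Proof.* Take a controller that guarantees the peak $\gamma'>\gamma_s(W)$. Fix an epoch and $j<J$, and let $r_I$, $I\in\mathcal P_j$, be independent uniform signs. Start this controller at local time zero. For $I=(s,s']$, keep the disturbances $w(s),\dots,w(s'-1)$ if $r_I=1$, and replace them by zero otherwise. Apply no disturbance after the epoch. Denote the resulting input and output by $u^*$ and $z^*$.

By linearity, $\zeta_I=2\,\mathbb E[r_Iz^*]$ is the output generated from the zero state by the disturbances of $I$ and the input $2\,\mathbb E[r_Iu^*]$. This input vanishes up to time $s$, because $u^*$ does not depend on $r_I$ until then. Thus $\zeta_I$ is a response. Bessel's inequality gives
$$\sum_I\zeta_{I,i}(k)^2\le4\,\mathbb E[z_i^*(k)^2]\le4\gamma'^2.$$
The disturbance therefore has level $2\gamma'$. Apply Proposition 1 and let $\gamma'\downarrow\gamma_s(W)$. Input-to-state stability follows from (6), since $\gamma_s$ of a ball is finite and proportional to its radius. ∎

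### C. A Reweighted Moving Horizon Estimator

Under output feedback, the controller sees the revisions of the estimate as disturbances. These revisions are correlated in time, so a bound on each of them does not capture their joint effect. We therefore design an estimator that limits how much each estimated noise component is revised in total.

Let $x^\circ$ solve $x^\circ(t+1)=Ax^\circ(t)+Bu(t)$ with $x^\circ(0)=x_0$. The purified signals $\xi=x-x^\circ$ and $\tilde y=y-Hx^\circ$ satisfy
$$\xi(t)=A\xi(t-1)+w(t-1),\qquad\tilde y(t)=H\xi(t)+v(t).\tag{8}$$
We set $\xi$, $\tilde y$ and $\omega$ to zero for $t\le0$.

In the local time of an epoch, a *scenario* is a tuple $\chi=(\xi(-N),\omega(-N+1),\dots,\omega(N))$. With zero noise after time $N$, it generates states $\xi_\chi$ and outputs $\tilde y_\chi$ through (8). The vector $e(\chi)\in\mathbb R^{n_e}$, where $n_e=2Nq_\omega$, stacks all the $F\omega(k)$. Let $\mathcal K_s$ be the affine set of scenarios whose outputs agree with the data on $(-N,s]$. These sets decrease with $s$ and contain the true scenario. Put
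$$a=\lceil\log_2n_e\rceil,\qquad L=\log_2(4Nn_e)\ge a+1.$$

**Algorithm 1** *(one epoch of the estimator).*

*Initialization.* Let $\chi^0$ follow the last scenario of the previous epoch on $[-N,0]$ and have zero noise afterwards. In the first epoch, $\chi^0=0$. Set $U^{-1}=U^0=0$ and $\lambda^0=0$.

*For $s=1,\dots,N$:*

1. Set $\lambda_i^s=\max_{j<J}(U^{s-1}_{j,i})^a$ for $i=1,\dots,n_e$.
2. Let $\chi^s$ be a minimizer over $\mathcal K_s$, with zero noise after time $s$, of
$$f^s(\chi)=\sum_i\lambda_i^s\big(e_i(\chi)^2+\|e(\chi)\|_\infty^2\big).$$
If $\lambda^s=0$, minimize $\|e(\chi)\|_\infty$ instead.
3. Return $\hat x(s)=x^\circ(s)+\xi_{\chi^s}(s)$.
4. For each completed block $I=(s_1,s_2]$, put $\chi_I=\chi^{s_2}-\chi^{s_1}$. Set $U^s_{j,i}=\sum e_i(\chi_I)^2$, where the sum runs over the completed blocks in $\mathcal P_j$.

Step 2 is a convex quadratic program that is always feasible and is coercive in $e$. Setting the future noise to zero preserves feasibility and cannot increase the cost, so a minimizer of the required form exists. The algorithm does not use $C$, $D$ or $\sigma$.

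**Lemma 4.** If the true noise has amplitude at most $\sigma>0$ on the local times $(-2N,N]$, then for all $s$, $i$ and $j<J$,
$$\|e(\chi^s)\|_\infty\le\sqrt2\,\sigma,\qquad\sum_{I\in\mathcal P_j}e_i(\chi_I)^2\le20LJ\sigma^2.$$

*Proof.* Let $f_s=f^s(\chi^s)$. Comparison with the true scenario gives $f_s\le2\sigma^2\sum_i\lambda_i^s$. This proves the first claim if $\lambda^s\ne0$. If $\lambda^s=0$ and $s\ge1$, the claim is immediate, and $\chi^0$ inherits it from the previous epoch. In particular, $e_i(\chi_I)^2\le\bar d:=8\sigma^2$.

The weights are nondecreasing in $s$. For $I=(s,s']$, we have $\chi^{s'}\in\mathcal K_s$. The function $f^s$ is a quadratic form plus a convex function, and $\chi^s$ minimizes it over $\mathcal K_s$. Hence
$$f_{s'}\ge f^s(\chi^{s'})\ge f_s+\sum_i\lambda_i^se_i(\chi_I)^2.\tag{9}$$

Fix $i$ and $j$, and abbreviate $U^s=U^s_{j,i}$. For $I=(s,s']\in\mathcal P_j$, we have $U^{s'}=U^s+e_i(\chi_I)^2\le U^{s-1}+2\bar d$. If $U^{s-1}\ge2a\bar d$, then $(U^{s'})^a\le(1+1/a)^a(U^{s-1})^a\le3\lambda_i^s$, and so
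$$(U^{s'})^{a+1}-(U^s)^{a+1}\le3(a+1)\lambda_i^se_i(\chi_I)^2.$$
The remaining blocks form an initial segment of $\mathcal P_j$, at whose end $U\le2(a+1)\bar d$.

Let $\bar U_i=\max_jU^N_{j,i}$ and $Y=\|\bar U\|_{a+1}$. Summing the last inequality over blocks, $j$ and $i$, and telescoping (9) for each $j$, gives
$$Y^{a+1}\le n_e\big(2(a+1)\bar d\big)^{a+1}+3(a+1)Jf_N .$$
We have $n_e\le2^{a+1}$, and Hölder's inequality gives $f_N\le2\sigma^2\sum_i\bar U_i^a\le4\sigma^2Y^a$. An inequality $Y^{a+1}\le c_1^{a+1}+c_2Y^a$ with $c_1,c_2\ge0$ implies $Y\le c_1+c_2$. Therefore
$$Y\le(a+1)(32+12J)\sigma^2\le20LJ\sigma^2.\qquad∎$$

### D. The Separation Theorem

We want to test an arbitrary output feedback with noise built from the revisions $\chi_I$. For this, the free initial state of a scenario must first be removed. By observability, there is $\kappa_o\ge1$ such that every solution of (8) with $\tilde y=0$ on $(k-n,k]$ satisfies
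$$\|F(\xi(k),v(k))\|_\infty\le\kappa_o\max_{k-n<i\le k}\|F\omega(i)\|_\infty .$$

**Assumption 3.** $N\ge n+\kappa_o$.

**Lemma 5.** Let Assumption 3 hold. On the scenarios with $\tilde y_\chi=0$ on $(-N,0]$, there is a linear map $\chi\mapsto\bar\chi$ with
$$\xi_{\bar\chi}(-N)=0,\qquad\tilde y_{\bar\chi}=\tilde y_\chi,\qquad\xi_{\bar\chi}(k)=\xi_\chi(k)\ \ (k\ge0),\qquad\|e(\bar\chi)\|_\infty\le2\|e(\chi)\|_\infty .$$
If $\tilde y_\chi=0$ on $(-N,k]$ for some $k\in[0,N]$, then $\|C\xi_\chi(k)\|_\infty\le2\gamma\|e(\chi)\|_\infty$.

*Proof.* Let $\vartheta_k$ equal zero for $k\le n-N$, equal one for $k\ge0$, and be affine in between. Multiply $\xi(k)$ and $v(k)$ by $\vartheta_k$. The resulting trajectory solves (8) with the noise
$$\bar\omega(k)=\vartheta_{k-1}\omega(k)+(\vartheta_k-\vartheta_{k-1})(\xi(k),v(k)).$$
The second term occurs only for $n-N<k\le0$, and its coefficient is at most $1/\kappa_o$. This proves the first claim.

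For the second, take a controller that guarantees the peak $\gamma'>\gamma$ at amplitude one, and start it at local time $-N$. By induction, its inputs up to time $k$ are determined by the purified outputs up to time $k$. For any $c_0>\|e(\chi)\|_\infty$, the two admissible noises $\pm\bar\omega/(2c_0)$ therefore lead to the same inputs up to time $k$. The two values of $z(k)$ differ by $C\xi_\chi(k)/c_0$, so $\|C\xi_\chi(k)\|_\infty\le2\gamma'c_0$. Now pass to the limit in $\gamma'$ and $c_0$. ∎

**Lemma 6.** Let Assumption 3 and the hypothesis of Lemma 4 hold. For every $\gamma'>\gamma$, the innovations $\hat w(t)=\hat x(t+1)-A\hat x(t)-Bu(t)$ have level $50L\sqrt J\,\gamma'\sigma$ in the epoch.

*Proof.* Fix $j<J$ and order the blocks of $\mathcal P_j$ in time. For $I=(s,s']$, the outputs of $\chi_I$ vanish on $(-N,s]$.

*i) A random test noise.* Let $r_I$ be independent uniform signs, and put $\Lambda=6L\sqrt J\sigma$. Define $\iota_I=1$ if all partial sums of $\sum_{I'}r_{I'}e(\chi_{I'})$ that end before $I$ have maximum norm at most $\Lambda$, and $\iota_I=0$ otherwise.

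By Hoeffding's inequality and Lemma 4, a given entry of a given partial sum exceeds $\Lambda$ in modulus with probability at most
$$2\exp\big(-\Lambda^2/(40LJ\sigma^2)\big)=2\exp(-0.9L)\le1/(2Nn_e).$$
Hence $\mathbb E\,\iota_I\ge1/2$. The stopped sum $\chi=\sum_I\iota_Ir_I\chi_I$ always satisfies $\|e(\chi)\|_\infty\le\Lambda+2\sqrt2\sigma\le2\Lambda$. By Lemma 5, the noise of $\bar\chi/(4\Lambda)$ has amplitude at most one.

*ii) Averaging the optimal controller.* Apply this noise to a controller that guarantees the peak $\gamma'$, started at local time $-N$. Let $u^*$ and $z^*$ be its input and output, and set
$$\Psi_I=4\Lambda\,\mathbb E[r_Iz^*]/\mathbb E\,\iota_I .$$
Bessel's inequality gives $\sum_I\Psi_{I,i}(k)^2\le(8\Lambda\gamma')^2$.

Since $\iota_{I'}$ depends only on earlier signs, $\mathbb E[r_I\iota_{I'}r_{I'}]=0$ for $I'\ne I$. Thus $\Psi_I$ is the output generated from the zero state by the noise of $\bar\chi_I$ and a multiple of the input $\mathbb E[r_Iu^*]$. Up to time $s$, the purified outputs involve only blocks before $I$. Hence $u^*$ is independent of $r_I$ up to time $s$, and the averaged input vanishes there. On the times $k\ge0$, we conclude that
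$$\Psi_I=C\xi_{\chi_I}+\zeta'_I\quad\text{with }\zeta'_I\in\mathcal L_{s+1}.$$

*iii) Comparison with the innovations.* Let $d_I$ be the output generated by the innovations of the block $I$. Then $\zeta_I=d_I+\zeta_I'$ is a response, and it vanishes for $k\le s$.

Each $\chi^k$ has zero noise after time $k$, so $\hat w(k)=\xi_{\chi^{k+1}-\chi^k}(k+1)$. Telescoping gives
$$d_I(k)=C\xi_{\chi^{\min\{k,s'\}}-\chi^s}(k)\qquad(k>s).$$
Therefore $\zeta_I(k)=\Psi_I(k)$ for $k\ge s'$. For $s<k<s'$, the difference is $C\xi_{\chi^k-\chi^{s'}}(k)$. By Lemmas 4 and 5, its maximum norm is at most $4\sqrt2\gamma\sigma\le6\gamma\sigma$. Each $k$ lies in at most one block, so
$$\Big(\sum_I\zeta_{I,i}(k)^2\Big)^{1/2}\le8\Lambda\gamma'+6\gamma\sigma\le50L\sqrt J\,\gamma'\sigma.\qquad∎$$

We can now state the main result.

**Theorem 2 (Separation principle).** Let Assumptions 1–3 hold, let $\hat x$ be given by Algorithm 1 with $\hat x(0)=x_0$, and apply $u(t)=\hat u(\hat x(t))$ to system (1). Then, for every $x_0$, every $\sigma\ge0$ and every noise of amplitude at most $\sigma$,
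$$\sup_{t\ge0}\|z(t)\|_\infty\le(1+2\eta)\max\{1,\ \Gamma(x_0),\ \mathcal C\,\sigma\gamma\},\qquad\mathcal C=600\,p\,L\,J^{5/2}.\tag{10}$$
Moreover,
$$\|z(t)\|_\infty\le3\cdot2^{-t/N}\sqrt{V(x_0)}+4c\big(50L\sqrt J\sigma\gamma\big)+5\sigma\gamma .$$
If the noise tends to zero, then so do $x(t)$ and $u(t)$.

*Proof.* By continuity of the bounds, we may assume $\sigma>0$. The estimate satisfies
$$\hat x(t+1)=A\hat x(t)+B\hat u(\hat x(t))+\hat w(t).$$
By Lemma 6, Proposition 1 applies to $\hat z=C\hat x+Du$. Letting $\gamma'\downarrow\gamma$, we obtain (6) and (7) for $\hat z$ with $\mu=50L\sqrt J\sigma\gamma$.

The difference between the true scenario and $\chi^s$ has zero outputs up to time $s$. Lemmas 4 and 5 therefore give
$$\|z-\hat z\|_\infty=\|C(x-\hat x)\|_\infty\le2(1+\sqrt2)\sigma\gamma\le5\sigma\gamma.$$
Since $\eta\ge3/p$, we have $5\le\eta\,\mathcal C$. Both bounds follow.

Lemmas 4 and 6 involve only the noise in three consecutive epochs. If the noise tends to zero, then so do the levels and $z-\hat z$. Hence $z\to0$, and $(x,u)=\Pi z\to0$. ∎

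For the degree given after Assumption 2, we have $\mathcal C=O(\eta^{-1}\log^{9/2}\mathcal N)$ with $\mathcal N=qq_\omega N(1+\theta)/\eta$. This is the bound announced in the introduction. Exact constraint satisfaction follows from a uniform tightening that does not depend on the noise.

**Corollary 1.** Design the scheme of Theorem 2 for the scaled output $(1+2\eta)z$. Then $\|z(t)\|_\infty\le1$ for all $t$ whenever
$$\Gamma(x_0)\le\frac1{1+2\eta}\qquad\text{and}\qquad\sigma\le\frac{1}{(1+2\eta)\,\mathcal C}\cdot\frac1\gamma .$$
No causal controller can guarantee the constraints if $\Gamma(x_0)>1$ or $\sigma>1/\gamma$.

*Proof.* Scaling the output multiplies $\Gamma$ and $\gamma$ by $1+2\eta$, so the maximum in (10) equals one. The last claim follows from Definition 1. ∎

Since the input constraints are rows of $z$, hard actuator limits are respected in this range.

## V. Design Aspects and Examples

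### A. Overall Design Procedure

**Step 1: Problem data.** Choose $Q$, $R$, $\varepsilon$ and $\eta$, and scale the constrained output as in Corollary 1.

**Step 2: Horizon and barrier.** Bound $\kappa$ using any stabilizing gain, and bound $\kappa_o$. Choose $N$ and $p$ according to Assumptions 2 and 3, and set $\delta=1/(p-1)$.

**Step 3: Operation.** At each sampling instant, solve the quadratic program of Algorithm 1 and the smooth unconstrained problem (2).

The two parts share only the plant dynamics and the horizon. No invariant set, tube or set-valued estimate is computed.

### B. Two Examples

The first example shows that Theorem 1 fails for conventional MPC, whatever its weights. Here, conventional MPC means a quadratic cost with $Q\succeq0$, $R\succ0$ and a positive semidefinite terminal weight, hard constraints, any horizon $N\ge2$, and any terminal set containing the origin. The second example adapts the halving argument of [22].

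**Proposition 2.** (i) For arbitrarily large $q$, there is a system with the following property. For every conventional MPC, there is a set $W$ with $\gamma_s(W)\le8/\sqrt q$ for which the closed loop violates the constraints from $x_0=0$.

(ii) For arbitrarily large $q$, there is a system with the following property. For every causal state feedback and every $c>0$, there is a set $W$ with $\gamma_s(W)\le c$ for which the worst-case peak from $x_0=0$ is at least $\frac c4\log_2q$.

*Proof.* (i) Let $h\ge4$ be a power of two, and let $O$ be an orthogonal $h\times h$ matrix with entries $\pm h^{-1/2}$. Consider the system with $q=4h$ given by
$$x_1^+=w_1,\qquad x_2^+=x_1-Ou+w_2,\qquad x_3^+=u+w_3,\qquad z=(x_1/\sqrt h,\,x_2,\,x_3,\,u).$$
At a state $(x_1,0,0)$, all optimal inputs after the first are zero. Without constraints, the first input is $Yx_1$ for some matrix $Y$. Put $X=I-OY$. Then
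$$h=\operatorname{tr}(XO\,O^\top)+\operatorname{tr}(OY)\le\sqrt h\,(\|XO\|_\infty+\|Y\|_\infty).$$
So there are a sign vector $r$ and a vector $\bar x\in\{Or,r\}$ with
$$1/c:=\max\{\|X\bar x\|_\infty,\|Y\bar x\|_\infty\}\ge\sqrt h/2.$$
At the state $(c\bar x,0,0)$, the unconstrained minimizer is feasible, so the MPC applies it. One entry of the predicted $(x_2,x_3)$ then has modulus one. Let $W$ consist of zero, the vector $(c\bar x,0,0)$, and a vector of size $c$ that pushes this entry outwards. The two nonzero disturbances, applied in this order, cause a violation.

A controller that answers $x_1=c\bar x$ with $u=cr$ if $\bar x=Or$, and with $u=0$ otherwise, has peak at most $2c\le8/\sqrt q$.

(ii) By scaling it suffices to take $c=1$. Consider states $x_0,\dots,x_d$ and inputs $u_0,\dots,u_{d-1}$ in $\mathbb R^{2^d}$, with
$$x_0^+=w_0,\qquad x_{j+1}^+=x_j+P_ju_j+w_{j+1},\qquad z=(x,u).$$
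Here $P_j$ is the orthogonal projection onto the vectors that sum to zero on every dyadic index interval of length $2^{d-j}$. For a chain $S_0\supset\dots\supset S_d$ of dyadic intervals, where $S_j$ has length $2^{d-j}$, let $W$ be given by $w_j\in\{0,\frac12\mathbf 1_{S_j}\}$ for all $j$.

A controller that knows the chain answers a nonzero $w_j$, $j<d$, with $u_j=\frac12(\mathbf 1_{S_j\setminus S_{j+1}}-\mathbf 1_{S_{j+1}})$. This turns the contribution of $w_j$ into $\mathbf 1_{S_j\setminus S_{j+1}}$. The contributions have disjoint supports, so $\gamma_s(W)\le1$.

Against a given controller, apply only $w_j=\frac12\mathbf 1_{S_j}$ at time $j$. Choose $S_{j+1}$ as the half of $S_j$ on which $x_j+P_ju_j$ has the larger mean at time $j+1$. The input cannot change the mean on $S_j$. By induction, $x_j(j+1)$ has mean at least $(j+1)/2$ on $S_j$. The peak is thus at least $(d+1)/2\ge\frac14\log_2q$, since $q=(2d+1)2^d$. ∎

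Both systems are nilpotent. For weights of bounded norm and fixed $\varepsilon$ and $\eta$, they admit a horizon polynomial in $q$, and the factor in Theorem 1 is $O(\log^3q)$. For large $q$, the tightened relaxed scheme therefore satisfies the constraints in example (i), where every conventional scheme fails.

## VI. Conclusion

We have shown that a point estimator and a nominal relaxed barrier MPC, designed separately, are optimal up to a polylogarithmic factor among all causal output feedbacks. The guarantee holds for all times and all noise amplitudes, and it yields exact constraint satisfaction on nearly the maximal controlled invariant set. Under state feedback, a single nominal controller is near-optimal for all disturbance sets at once.

The result has limits. It concerns symmetric polytopes, and it assumes that the two convex problems are solved exactly. The factor is polylogarithmic in the horizon, which must exceed the plant constants $\kappa$ and $\kappa_o$. The numerical constants are too crude for tuning. Open questions include the optimal power of the logarithm, the treatment of strongly asymmetric constraints, and whether the bounds persist with a limited number of iterations per sample as in [13].

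## References

[1] C. Feller and C. Ebenbauer. Relaxed logarithmic barrier function based model predictive control of linear systems. *IEEE Trans. Autom. Control* 62, 2017. arXiv:1503.03314.

[2] D. P. Bertsekas and I. B. Rhodes. Sufficiently informative functions and the minimax feedback control of uncertain dynamic systems. *IEEE Trans. Autom. Control* 18, 1973.

[3] J. S. Shamma and K.-Y. Tu. Set-valued observers and optimal disturbance rejection. *IEEE Trans. Autom. Control* 44, 1999.

[4] B. Houska. Intrinsic separation principles. arXiv:2307.04146.

[5] A. A. Stoorvogel. Nonlinear $L_1$ optimal controllers for linear systems. *IEEE Trans. Autom. Control* 40, 1995.

[6] D. Q. Mayne, S. V. Raković, R. Findeisen and F. Allgöwer. Robust output feedback model predictive control of constrained linear systems. *Automatica* 42, 2006.

[7] P. J. Goulart and E. C. Kerrigan. Output feedback receding horizon control of constrained systems. *Int. J. Control* 80, 2007.

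[8] J. Köhler, M. A. Müller and F. Allgöwer. Robust output feedback model predictive control using online estimation bounds. arXiv:2105.03427.

[9] G. Grimm, M. J. Messina, S. E. Tuna and A. R. Teel. Examples when nonlinear model predictive control is nonrobust. *Automatica* 40, 2004.

[10] D. A. Allan, C. N. Bates, M. J. Risbeck and J. B. Rawlings. On the inherent robustness of optimal and suboptimal nonlinear MPC. *Syst. Control Lett.* 106, 2017.

[11] J. D. Schiller, P. Buschermöhle and M. A. Müller. A unified framework for the theoretical analysis of output-feedback MPC. arXiv:2612.19720.

[12] B. Bozkurt, A. Mahajan, A. Nayyar and Y. Ouyang. Sub-optimality bounds for certainty equivalent policies in partially observed systems. arXiv:2602.02814.

[13] C. Feller and C. Ebenbauer. A stabilizing iteration scheme for model predictive control based on relaxed barrier functions. *Automatica* 80, 2017.

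[14] P. Petsagkourakis, W. P. Heath, J. Carrasco and C. Theodoropoulos. Robust stability of barrier-based model predictive control. *IEEE Trans. Autom. Control* 66, 2021.

[15] J. Hauser and A. Saccon. A barrier function method for the optimization of trajectory functionals with constraints. *Proc. IEEE CDC*, 2006.

[16] A. G. Wills and W. P. Heath. Barrier function based model predictive control. *Automatica* 40, 2004.

[17] B. S. Kashin and A. A. Saakyan. *Orthogonal Series.* AMS, 1989.

[18] G. Pisier. *The Volume of Convex Bodies and Banach Space Geometry.* Cambridge University Press, 1989.

[19] J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. *J. ACM* 44, 1997.

[20] J. Duchi, E. Hazan and Y. Singer. Adaptive subgradient methods for online learning and stochastic optimization. *J. Mach. Learn. Res.* 12, 2011.

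[21] A. Ben-Tal, S. Boyd and A. Nemirovski. Extending scope of robust optimization: comprehensive robust counterparts of uncertain problems. *Math. Program.* 107, 2006.

[22] Y. Azar, J. Naor and R. Rom. The competitiveness of on-line assignments. *J. Algorithms* 18, 1995.
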